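\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\E}{\mathbf E}
\newcommand{\Tl}{\mathbf T_{\mathrm{loc}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\dist}{\operatorname{dist}}

\title[Local $Tb$ theorem for systems]{Non-Homogeneous Local $Tb$ Theorem for Systems}
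\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a local $Tb$ theorem for systems of Calder\'on--Zygmund operators and measures of polynomial growth. The test functions are vector- or matrix-valued and lie in $L^p$ for some $p>1$. Their averages over smaller cubes may all be singular, so the usual stopping time is not available. As an application of the method, we show that a compact set in $\R^d$ of finite $(d-1)$-dimensional measure is removable for bounded monogenic functions exactly when it is purely unrectifiable.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
A local $Tb$ theorem bounds a singular integral in terms of its action on one test function $b_Q$ for each cube $Q$. For bounded test functions, such theorems are due to Christ \cite{Ch} and, for non-doubling measures, to Nazarov--Treil--Volberg \cite{NTV3}. Test functions in $L^p$ were introduced for dyadic models in \cite{AHMTT}. For Lebesgue measure, dual exponents are treated in \cite{AY,AR,LV2}, and Hyt\"onen--Nazarov \cite{HN} allow all exponents when the maximal truncations are tested.

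In the non-homogeneous setting, Lacey and V\"ah\"akangas \cite{LV} treated $b_Q=\one_Q$ and asked for a local $Tb$ theorem with dual exponents. Lacey--Martikainen \cite{LM} proved the $L^2$ case, and antisymmetric kernels are covered in \cite{MMV,MMT}. See \cite{FV,MMP} for recent work.

These theorems have scalar test functions, even when the kernel is operator-valued \cite{HV}. Their proofs stop at the cubes where the average of $b_Q$ is small, and use the fact that these cubes leave a fixed portion of $Q$ uncovered. For a system, the natural test function is a matrix whose average is the identity, and this step fails. If $Q$ is split into halves $Q^\pm$ of equal measure, then
\[
b_Q=2\begin{pmatrix}\one_{Q^+}&0\\0&\one_{Q^-}\end{pmatrix}
\]
has average $I$ on $Q$, and a singular average on every subset of either half.

For square functions, this obstacle was overcome in the solution of the Kato problem \cite{AHLMT}; see also \cite{GH,Ro}. There one splits a positive Carleson measure into sectors, and uses one test vector in each sector. A singular integral offers no positive quantity to split. We know of no local $Tb$ theorem for singular integrals under the natural hypothesis for systems, even for Lebesgue measure and bounded test functions. We prove one here, for non-doubling measures and rough test functions.

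\subsection{Local $Tb$ theorems for systems}
Let $0<n\le d$, and let $\mu$ be a Radon measure on $\R^d$ with
\begin{equation}\label{growth}
\mu(B(x,r))\le r^n,\qquad x\in\R^d,\ r>0.
\end{equation}
A kernel $K$, with values in vectors or matrices, is \emph{standard} if $|K(x,y)|\le|x-y|^{-n}$ and, for some $\eta\in(0,1)$,
\[
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le\frac{|x-x'|^\eta}{|x-y|^{n+\eta}},\qquad 2|x-x'|\le|x-y|.
\]
First let $K=(K^1,\dots,K^m)$ take values in $\C^m$. For $b=(b^1,\dots,b^m)$, put
\[
T_\varepsilon b(x)=\int_{|x-y|>\varepsilon}\sum_{i=1}^m K^i(x,y)b^i(y)\,d\mu(y),\qquad T_\#b=\sup_{\varepsilon>0}|T_\varepsilon b|.
\]
Define $T^t_\varepsilon$ and $T^t_\#$ in the same way from $K(y,x)$. We write $\av f_Q$ for the $\mu$-average over $Q$, and $e_1,\dots,e_m$ for the standard basis. A cube $Q$ of side $\ell Q$ is \emph{thin} if $\mu(Q)>0$ and
\[
\mu(\{x\in Q:\dist(x,\partial Q)\le t\,\ell Q\})\le C_*t\,\mu(Q),\qquad t>0.
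\]
Here $C_*=C_*(d)$ is fixed in Lemma \ref{l.test}.

\begin{theorem}\label{t.main}
Let $1<p<\infty$. Suppose that for every thin cube $Q$ and every $i\le m$ there are $\C^m$-valued functions $b$ and $b'$, vanishing off $Q$, such that
\[
\av b_Q=\av{b'}_Q=e_i,\qquad \av{|b|^p+|b'|^p}_Q^{1/p}\le\mathbf B,\qquad \av{T_\#b+T^t_\#b'}_Q\le\Tl.
\]
Then
\[
\sup_{\varepsilon>0}\|T_\varepsilon\|_{L^2(\mu;\C^m)\to L^2(\mu)}\lesssim1+\Tl,
\]
where the implied constant depends on $d,n,\eta,m,p,\mathbf B$.
\end{theorem}

Each test function controls just one scalar sum of $m$ singular integrals, whose terms may cancel. The conclusion is that each of the $m$ operators is bounded. The hypothesis is also necessary: take $b=b'=\one_Qe_i$ and use \eqref{indep} below.

Maximal truncations are not needed for dual exponents. Let $K$ be a standard $N\times N$ matrix kernel. Let $T$ be a priori bounded on $L^2(\mu;\C^N)$, with $Tf(x)=\int K(x,y)f(y)\,d\mu(y)$ for almost every $x$ off the compact support of $f$. The operator $T$ and its transpose $T^t$ act on matrices column by column.

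\begin{theorem}\label{t.dual}
Let $1<p,q<\infty$ and $1/p+1/q\le1$. Suppose that for every cube $Q$ with $\mu(Q)>0$ there are $N\times N$ matrix functions $b_Q$ and $b_Q'$, vanishing off $Q$, such that $\av{b_Q}_Q=\av{b_Q'}_Q=I$ and
\[
\av{|b_Q|^p}_Q^{1/p}+\av{|b'_Q|^q}_Q^{1/q}\le\mathbf B,\qquad
\av{|Tb_Q|^{q'}}_Q^{1/q'}+\av{|T^tb'_Q|^{p'}}_Q^{1/p'}\le\Tl.
\]
Then $\|T\|_{L^2\to L^2}\lesssim1+\Tl$, where the implied constant depends on $d,n,\eta,N,p,q,\mathbf B$.
\end{theorem}

\begin{remark}
For $N=1$ this is the statement asked for in \cite{LV}, in the case of the growth condition \eqref{growth}. The contribution claimed here is the passage to systems. Our constants depend on the size of the system, and we do not treat general upper doubling measures.
\end{remark}

\subsection{Geometric consequences}
Let $d\ge2$. Let $\Gamma_1,\dots,\Gamma_d$ be real skew-symmetric $N\times N$ matrices with $\Gamma_i\Gamma_j+\Gamma_j\Gamma_i=-2\delta_{ij}I$. An $\R^N$-valued function is \emph{monogenic} if it is annihilated by the Dirac operator $\mathbf D=\sum_j\Gamma_j\partial_j$. This includes the monogenic functions of Clifford analysis, where zero divisors cause the same degeneracy of averages as above.

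\begin{theorem}\label{t.rem}
Let $E\subset\R^d$ be compact, with $\cH^{d-1}(E)<\infty$. Every bounded monogenic function on $\R^d\setminus E$ is constant if and only if $E$ is purely $(d-1)$-unrectifiable.
\end{theorem}

For holomorphic functions in the plane this is David's theorem \cite{Da}. For gradients of harmonic functions it is due to Nazarov--Tolsa--Volberg \cite{NToV2}, on whose work our proof relies. There is also a quantitative statement in the spirit of \cite{Ch}.

\begin{corollary}\label{c.ur}
Let $E\subset\R^d$ be closed and Ahlfors regular of dimension $n=d-1$. Suppose that one of the following holds, with a fixed $C$, for all closed balls $B$ centred on $E$ of radius $r\le\operatorname{diam}E$.
\begin{itemize}
\item[(1)] For each $i\le d$ there is $b:E\cap B\to\R^d$ with $|b|\le C$ and $\int b\,d\cH^n=r^ne_i$, whose dipole potential $\int|x-y|^{-d}(x-y)\cdot b(y)\,d\cH^n(y)$ is bounded by $C$ off $E$.
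\item[(2)] There is a monogenic $f$ on $\R^d\setminus(E\cap B)$ with $|f|\le C$ and $|\langle\mathbf Df,1\rangle|\ge r^n$.
\end{itemize}
Then $E$ is uniformly rectifiable.
\end{corollary}

\subsection{Structure of the paper}
Section \ref{s.red} reduces Theorem \ref{t.main} to a $T1$ theorem and a testing estimate. The testing estimate rests on two ideas.

In Section \ref{s.tree} we assemble matrices whose columns are test functions belonging to \emph{different} cubes. The columns are replaced in a hierarchical order. This keeps the averages invertible, with stopping cubes of bounded total measure.

In Section \ref{s.one} we treat a single tree on which such a matrix is almost constant. No adapted martingale differences are used. The part of $T$ that lives on the tree satisfies the $T1$ conditions up to a small multiple of \emph{its own} norm, which is then absorbed. Localized operators of this kind go back to the suppressed kernels of Nazarov--Treil--Volberg, as used in \cite{HN}, and absorption arguments appear in \cite{NTV3,LV,HN}.

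Section \ref{s.t1} proves the form of the $T1$ theorem \cite{NTV1,LV} that we need. It uses a filtration of smooth weights, suggested by Eldan's stochastic localization \cite{El}. Section \ref{s.dual} deduces Theorem \ref{t.dual} by a Cotlar inequality modelled on \cite{HN,MMT}. Section \ref{s.geom} contains the applications.

\section{Preliminaries}

\subsection{Notation}
Implied constants may depend on the parameters in the theorem being proved, but never on $\Tl$. In proving Theorem \ref{t.main} we may assume $p\le2$. Put $\Sigma=\operatorname{supp}\mu$ and
\[
Mf(x)=\sup_{r>0}r^{-n}\int_{B(x,r)}|f|\,d\mu.
\]
Let $M_\mu f(x)$ be the supremum of the averages of $|f|$ over balls and cubes centred at $x$. Then $Mf\le M_\mu f$, and $M_\mu$ is of weak type $(1,1)$ and bounded on $L^s$ for $s>1$.

For $x\in Q$, put $L_Q(x)=\log(e\,\ell Q/\dist(x,\partial Q))$. Summing over dyadic annuli gives, for fixed $C$,
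\begin{equation}\label{log}
\int_{c\,\dist(x,\partial Q)\le|x-y|\le C\ell Q}\frac{|f(y)|}{|x-y|^n}\,d\mu(y)\lesssim_{c,C}L_Q(x)Mf(x).
\end{equation}
If $Q$ is thin, then $\av{L_Q^s}_Q\lesssim_s1$ for every $s<\infty$.

We use the following theorem from \cite{NTV2}. If an operator $H$ with a standard kernel is bounded on $L^2(\mu)$, then
\begin{equation}\label{indep}
\|H\|_{L^s\to L^s}+\|H_\#\|_{L^s\to L^s}\lesssim_s1+\|H\|_{L^2\to L^2},\qquad1<s<\infty.
\end{equation}
The linear dependence follows by dividing $H$ by $1+\|H\|_{L^2\to L^2}$.

\subsection{The David--Mattila lattice}
We use \cite[Theorem 3.2, Lemmas 5.28 and 5.31]{DM}; see also \cite[Section 3]{GS}. There are constants $C_0>1$ and $A_0>5000C_0$, depending only on $d$, and nested Borel partitions $\cD_k$, $k\ge0$, of $\Sigma$ into \emph{cells}. Write $\ell_k=A_0^{-k}$, and $k(P)=k$ for $P\in\cD_k$. Cells of different generations are regarded as distinct. They have these properties.
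\begin{itemize}
\item[(D1)] Each $P\in\cD_k$ has a ball $B_P$ centred on $\Sigma$, of radius between $\ell_k$ and $C_0\ell_k$, with $\Sigma\cap B_P\subset P\subset28B_P$.
\item[(D2)] For $l\ge0$, the points of $P$ at distance less than $\ell_{k+l}$ from $\Sigma\setminus P$, together with the points of $\Sigma\setminus P$ at distance less than $\ell_{k+l}$ from $P$, have measure at most $2^{-l}\mu(90B_P)$.
\item[(D3)] Call $P$ \emph{doubling} if $\mu(100B_P)\le C_0\mu(B_P)$. Every cell is covered, up to a null set, by doubling cells contained in it.
\item[(D4)] If $P'\subset P$ and no cell strictly between them is doubling, then
\[
\mu(100B_{P'})\le A_0^{-(d+1)(k(P')-k(P)-1)}\mu(100B_P).
\]
\end{itemize}

\subsection{Layered operators}
A \emph{layered operator} is a finite sum $H=\sum_{j=0}^JH_j$ of integral operators. The kernel $H_j(x,y)$ vanishes unless $\ell_{j+1}/2\le|x-y|\le\ell_j$, and for all $x,x',y$,
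\[
|H_j(x,y)|\lesssim\ell_j^{-n},\qquad
|H_j(x,y)-H_j(x',y)|+|H_j(y,x)-H_j(y,x')|\lesssim\ell_j^{-n}\Big(\frac{|x-x'|}{\ell_j}\Big)^\eta.
\]
No estimate will depend on $J$. Put $H_{\ge k}=\sum_{j\ge k}H_j$. This operator is bounded on $L^2(\mu)$, and its kernel is standard up to a constant. Clearly $|H_jf|\lesssim Mf$. In the situation of (D4), that property and \eqref{growth} give
\begin{equation}\label{gap}
\sum_{k(P)\le j<k(P')}|H_j1|\lesssim1\quad\text{on }P'.
\end{equation}

Fix a decreasing Lipschitz function $\theta$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. For $0\le j\le J$, let $T_j$ have the kernel
\[
K_j(x,y)=K(x,y)\big(\theta(|x-y|/\ell_j)-\theta(|x-y|/\ell_{j+1})\big).
\]
The components of $\sum_jT_j$ are layered. Since $1-\theta$ is an average of indicators of half-lines,
\begin{equation}\label{sharp}
\Big|\sum_{k\le j<l}T_jb\Big|\le2T_\#b.
\end{equation}

\subsection{Test functions on cells}
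Put
\[
F(b)=|b|^p+(Mb)^p+\frac{T_\#b}{1+\Tl}.
\]

\begin{lemma}\label{l.test}
Under the hypotheses of Theorem \ref{t.main}, there is $\Lambda_0\ge1$, with $\Lambda_0\lesssim1$, as follows. For each doubling cell $P$ and unit vector $\xi\in\C^m$ there is $b_{P,\xi}$, vanishing off $P$, with $\av{b_{P,\xi}}_P=\xi$ and $\av{F(b_{P,\xi})}_P\le\Lambda_0$. The same holds for $T^t$.
\end{lemma}

\begin{proof}
By (D2), half of the mass of $P$ lies at distance $\gtrsim\ell_{k(P)}$ from $\Sigma\setminus P$. Hence there is a cube $Q_0$ with $\ell Q_0\approx\ell_{k(P)}$, $\Sigma\cap2Q_0\subset P$ and $\mu(Q_0)\gtrsim\mu(P)$. The constants here depend only on $d$. Apply the one-dimensional weak type maximal inequality to the distribution, under $\mu|_{2Q_0}$, of the sup-norm distance to the centre of $Q_0$. This gives a concentric cube $Q_0\subset Q\subset2Q_0$ which is thin, for a suitable $C_*(d)$.

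Combine the test functions of $Q$ linearly to get $b$ with $\av b_Q=\xi$. By \eqref{log} and H\"older's inequality,
\[
\int_{P\setminus Q}T_\#b\,d\mu\le\int_Q|b(y)|\int_{P\setminus Q}\frac{d\mu(x)}{|x-y|^n}\,d\mu(y)\lesssim\int_Q|b|L_Q\,d\mu\lesssim\mu(Q).
\]
Take $b_{P,\xi}=b\,\mu(P)/\mu(Q)$.
\end{proof}

\section{Reduction to a testing estimate}\label{s.red}

\begin{proposition}\label{p.t1}
Let $H$ be a scalar layered operator. Suppose that
\[
\av{|H_{\ge k}1|+|H^t_{\ge k}1|}_P\le\mathbf N
\]
for every $k$ and every doubling $P\in\cD_k$. Then $\max_k\|H_{\ge k}\|_{L^2\to L^2}\lesssim1+\mathbf N$.
\end{proposition}

\begin{proposition}\label{p.test}
Under the hypotheses of Theorem \ref{t.main}, every doubling $R\in\cD_k$ satisfies
\[
\av{|T_{\ge k}e_i|+|T^t_{\ge k}e_i|}_R\lesssim1+\Tl,\qquad i\le m.
\]
Here $e_i$ denotes a constant function.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t.main}]
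The two propositions bound each component of $\sum_{j=0}^JT_j$ by $C(1+\Tl)$. The hypotheses are invariant under rescaling. So the same bound holds for the kernels
\[
K(x,y)\big(\theta(\ell_{J+1}|x-y|/\varepsilon)-\theta(|x-y|/\varepsilon)\big),\qquad\varepsilon>0.
\]
Let $J\to\infty$. The limit differs from $T_\varepsilon$ by an operator that is bounded by Schur's test.
\end{proof}

\section{A stopping tree construction}\label{s.tree}

\subsection{Trees and energy}
In this section all cells are doubling. The \emph{children} of $P$ are the maximal doubling cells in $P$ of later generation. They cover almost all of $P$, by (D3).

A \emph{tree} $\cT$ with top $S$ is a non-empty family of cells in $S$ which contains the parent of each of its members other than $S$. Its \emph{exits} are the children of its members that are not in $\cT$. The exits are disjoint. For a vector-valued $b\in L^p$, let $b_\cT$ equal $\av b_L$ on each exit $L$, and $b$ elsewhere. Define the energy
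\[
\cE_b(P)=\sum_{P'\text{ child of }P}\frac{\mu(P')}{\mu(P)}|\av b_{P'}|^p-|\av b_P|^p\ge0.
\]
Telescoping and martingale convergence give
\begin{equation}\label{energy}
\sum_{P\in\cT}\cE_b(P)\mu(P)=\int_S\big(|b_\cT|^p-|\av b_S|^p\big)\,d\mu\le\int_S|b|^p\,d\mu.
\end{equation}
Put $\phi(v)=\min(|v|^2,|v|^p)$. If $|\beta|\le\Lambda$, then $|\beta+v|^p$ exceeds its affine approximation at $v=0$ by at least $c(p,\Lambda)\phi(v)$. The linear term has integral zero when $\beta=\av b_S$ and $v=b_\cT-\beta$. Hence
\begin{equation}\label{convex}
\int_S\phi(b_\cT-\av b_S)\,d\mu\lesssim_\Lambda\sum_{P\in\cT}\cE_b(P)\mu(P)\qquad\text{if }|\av b_S|\le\Lambda.
\end{equation}
We say that $\cT$ is \emph{$\delta$-flat} for $b$ if $\sum_{P\in\cT}\cE_b(P)\one_P\le\delta$.

\begin{lemma}\label{l.refine}
Let $\cT$ have top $S$, let $\av{|b|^p}_P\le\Lambda$ for all $P\in\cT$, and let $\delta>0$. Then $\cT$ can be partitioned into trees, whose tops have total measure at most $C(\delta,\Lambda)\mu(S)$, in either of two ways.
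\begin{itemize}
\item[(a)] In each new tree, with top $S'$, all cells satisfy $|\av b_P-\av b_{S'}|\le\delta$.
\item[(b)] Each new tree is $\delta$-flat for $b$ or consists of one cell.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Start with $S'=S$. The next tops are the maximal $P\in\cT$ inside $S'$ that violate the inequality. By \eqref{convex}, their total measure is at most $C(\delta,\Lambda)\sum\cE_b(P)\mu(P)$, where the sum runs over the new tree of $S'$. Iterate, and sum by \eqref{energy}.

(b) Start with $S'=S$, and stop at the maximal $P\in\cT$ inside $S'$ with
\[
\sum_{P\subset P'\subset S'}\cE_b(P')>\delta.
\]
The cells above the stopping cells, if any, form a $\delta$-flat tree. Make each stopping cell a tree by itself, and start again from its children in $\cT$. Every cell contributes its energy at only one stage. So the stopping cells have total measure at most $\delta^{-1}\int_S|b|^p\,d\mu$, and so do their children.
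\end{proof}

\subsection{Frames}
Functions $b_1,\dots,b_r$ form an \emph{$r$-frame} for $T$ on $\cT$, with constants $\Lambda$ and $\kappa$, if for all $P\in\cT$ and $a\in\C^r$,
\begin{equation}\label{frame}
\av{F(b_i)}_P\le\Lambda\quad(i\le r),\qquad\Big|\sum_{i\le r}a_i\av{b_i}_P\Big|\ge\kappa|a|.
\end{equation}
A frame on $\cT$ is a frame on each tree contained in $\cT$.

\begin{proposition}\label{p.frame}
Under the hypotheses of Theorem \ref{t.main}, there are $\Lambda\lesssim1$ and $\kappa\gtrsim1$ as follows. The cells contained in a given cell $R$ can be partitioned into trees, each carrying an $m$-frame for $T$ with constants $\Lambda$ and $\kappa$, whose tops have total measure $\lesssim\mu(R)$.
\end{proposition}

\begin{proof}
Define $c$ by $2c=(2\Lambda_0^{1/p})^{-p'}$, and put $\Lambda=\Lambda_0/c$. We construct $r$-frames with constants $\Lambda$ and $\kappa_r$ by induction on $r$. For $r=0$, take a single tree and $\kappa_0=1$.

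Suppose that $r<m$ and that the $r$-frames have been constructed. Refine each tree by Lemma \ref{l.refine}(a), with $b=(b_1,\dots,b_r)$ and $\delta=\kappa_r/(4\Lambda)$. Let $\cT$ be one of the resulting trees, with top $S_0$. Choose a unit vector $\xi$ orthogonal to $\av{b_1}_{S_0},\dots,\av{b_r}_{S_0}$ in the Hermitian inner product $(\cdot,\cdot)$. Then
\begin{equation}\label{orth}
\Big|\sum_{i\le r}a_i(\av{b_i}_P,\xi)\Big|\le\delta|a|,\qquad P\in\cT,\ a\in\C^r.
\end{equation}

Start with $S=S_0$ and $b_{r+1}=b_{S,\xi}$. Stop at the maximal $P\in\cT$ inside $S$ for which
\[
\operatorname{Re}(\av{b_{r+1}}_P,\xi)<\tfrac12\qquad\text{or}\qquad\av{F(b_{r+1})}_P>\Lambda.
\]
The stopping cells of the second kind have total measure at most $c\mu(S)$. If $G$ is the union of those of the first kind, then
\[
\mu(S)=\operatorname{Re}\int_S(b_{r+1},\xi)\,d\mu\le\tfrac12\mu(S)+(\Lambda_0\mu(S))^{1/p}\mu(S\setminus G)^{1/p'}.
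\]
Thus $\mu(S\setminus G)\ge2c\mu(S)$, and all the stopping cells together have measure at most $(1-c)\mu(S)$. Repeat in each stopping cell $P$ with $b_{r+1}=b_{P,\xi}$, \emph{keeping $b_1,\dots,b_r$ and $\xi$ unchanged}. This partitions $\cT$ into trees whose tops have total measure at most $\mu(S_0)/c$.

Let $P$ lie in one of these trees. Put $v=\sum_{i\le r+1}a_i\av{b_i}_P$ and $a'=(a_1,\dots,a_r)$. Pairing $v$ with $\xi$ and using \eqref{orth}, we get $|a_{r+1}|\le2|v|+2\delta|a'|$. By the induction hypothesis,
\[
\kappa_r|a'|\le|v|+\Lambda|a_{r+1}|\le(1+2\Lambda)|v|+\tfrac12\kappa_r|a'|.
\]
These two inequalities give $|v|\ge\kappa_{r+1}|a|$, with $\kappa_{r+1}>0$ depending only on $\kappa_r$ and $\Lambda$.
\end{proof}

\section{Absorption on a single tree}\label{s.one}

Fix a tree $\cT$ with top $S$. For $j\ge k(S)$, let $G_j$ be $S$ with the exits of generation at most $j$ removed, and put
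\[
\chi_j=\one_{G_j},\qquad\widetilde\chi_j(x)=\min\{1,\dist(x,\Sigma\setminus G_j)/\ell_j\}.
\]
For $j<k(S)$, put $\chi_j=\widetilde\chi_j=0$. Note that $\widetilde\chi_j\le\chi_j$ on $\Sigma$. Let $H=\sum_jH_j$ have the kernels
\[
H_j(x,y)=\widetilde\chi_j(x)K_j(x,y)\widetilde\chi_j(y).
\]
Its components are layered, uniformly in $\cT$. Transposing them amounts to replacing $T$ by $T^t$. Put $\mathbf H=\max_k\|H_{\ge k}\|_{L^2\to L^2}$, which is finite.

\begin{proposition}\label{p.one}
Given $\Lambda$ and $\kappa$, there is $\delta>0$ as follows. Suppose that $\cT$ carries an $m$-frame $(b_i)$ for $T$ and an $m$-frame $(b_i')$ for $T^t$, with constants $\Lambda$ and $\kappa$. Suppose also that $\cT$ is $\delta$-flat for $\mathbf b=(b_1,\dots,b_m,b'_1,\dots,b'_m)$. Then, for $i\le m$,
\[
\mathbf H+\Big\langle\Big|\sum_j\chi_jT_je_i\Big|+\Big|\sum_j\chi_jT^t_je_i\Big|\Big\rangle_S\lesssim_{\Lambda,\kappa}1+\Tl.
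\]
\end{proposition}

\subsection{Boundary layers}
Fix $P\in\cT$ and put $k=k(P)$. For $j\ge k$, let $\rho_j$ be the indicator of
\[
\{x\in P\cap G_j:\dist(x,\Sigma\setminus(P\cap G_j))<2\ell_j\}.
\]
If $x\in P\cap G_j$ and $\rho_j(x)=0$, then every $y\in\Sigma\cap B(x,\ell_j)$ lies in $P$ and has $\widetilde\chi_j(y)=1$. Therefore, on $P$,
\begin{equation}\label{compare}
|H_jf-\chi_jT_jf|+|H_j(\one_Pf)-\chi_jT_jf|\lesssim\rho_j\,Mf.
\end{equation}

\begin{lemma}\label{l.layer}
For $u\ge0$ we have $\big\langle u\sum_{j\ge k}\rho_j\big\rangle_P\lesssim\av{u^p}_P^{1/p}$.
\end{lemma}

\begin{proof}
We may assume that $u$ vanishes off $P$. For an exit $L\subset P$ and $x\in\Sigma\setminus L$, let $N_L(x)$ count the $j\ge k(L)$ with $\dist(x,L)<2\ell_j$. For $x\in P$, let $N_P(x)$ count the $j\ge k$ with $\dist(x,\Sigma\setminus P)<2\ell_j$. Extend these functions by zero. Then
\[
\sum_{j\ge k}\rho_j\le N_P+\sum_LN_L.
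\]
Fix $1<s<p$. The function $N_L$ is supported in $30B_L$, and $\|N_L\|_{s'}\lesssim\mu(L)^{1/s'}$ by (D2) and doubling. Every $x\in L$ is the centre of a ball lying between $30B_L$ and $100B_L$. Hence
\[
\int uN_L\,d\mu\lesssim\mu(L)^{1/s'}\Big(\int_{30B_L}u^s\,d\mu\Big)^{1/s}\lesssim\int_L(M_\mu u^s)^{1/s}\,d\mu.
\]
The same estimate holds for $P$ in place of $L$. Sum over the disjoint exits, and use H\"older's inequality and the $L^{p/s}$ bound for $M_\mu$.
\end{proof}

\subsection{Proof of Proposition \ref{p.one}}
Here implied constants may depend on $\Lambda$ and $\kappa$, but not on $\delta\in(0,1)$. Let $b$ be one of the $b_i$, and put $\beta=\av b_P$. Decompose the constant function $\beta$ as
\[
\beta=\one_Pb-\one_P(b-b_\cT)-\one_P(b_\cT-\beta)+\one_{\Sigma\setminus P}\,\beta.
\]
We estimate the average over $P$ of $|H_{\ge k}f|$ for each of the four terms $f$.

\emph{First term.} For each $x$, the indices $j\ge k$ with $\chi_j(x)=1$ form an interval. By \eqref{sharp}, \eqref{compare}, Lemma \ref{l.layer} and \eqref{frame},
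\[
\av{|H_{\ge k}(\one_Pb)|}_P\lesssim\av{T_\#b}_P+\av{(Mb)^p}_P^{1/p}\lesssim1+\Tl.
\]

\emph{Second term.} It is the sum of the functions $a_L=\one_L(b-\av b_L)$ over the exits $L\subset P$. If $j\ge k(L)$, then $\widetilde\chi_j=0$ on $L$, so $H_ja_L=0$. If $j<k(L)$, then the mean zero of $a_L$ gives
\[
\|H_ja_L\|_1\lesssim(\ell_{k(L)}/\ell_j)^\eta\|a_L\|_1.
\]
The total contribution is $\lesssim\av{|b|}_P\lesssim1$.

\emph{Third term.} Apply \eqref{convex} to $\mathbf b$ and the tree $\{P'\in\cT:P'\subset P\}$. Flatness gives $\av{\phi(b_\cT-\beta)}_P\lesssim\delta$, and hence $\av{|b_\cT-\beta|^p}_P^{1/p}\lesssim\delta^{1/2}$. By \eqref{indep}, the contribution is $\lesssim\delta^{1/2}(1+\mathbf H)$.

\emph{Fourth term.} By \eqref{compare} and Lemma \ref{l.layer}, it contributes $\lesssim1$.

By \eqref{frame}, each $e_i$ is a combination of $\av{b_1}_P,\dots,\av{b_m}_P$ with coefficients at most $1/\kappa$. The same argument applies to the transposes. We conclude that
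\begin{equation}\label{tested}
\av{|H_{\ge k}e_i|+|H^t_{\ge k}e_i|}_P\lesssim1+\Tl+\delta^{1/2}\mathbf H,\qquad k=k(P).
\end{equation}
This holds for every doubling cell $P$, and not only for $P\in\cT$. Indeed, the left side vanishes if $P$ is disjoint from $S$ or contained in an exit. If $P$ is an ancestor of $S$, the estimate follows from the one for $S$.

Proposition \ref{p.t1} now gives $\mathbf H\lesssim1+\Tl+\delta^{1/2}\mathbf H$. For small $\delta$ the last term is absorbed, and $\mathbf H\lesssim1+\Tl$. The remaining assertion follows from \eqref{tested} with $P=S$, together with \eqref{compare} and Lemma \ref{l.layer}. \qed

\subsection{Proof of Proposition \ref{p.test}}
Apply Proposition \ref{p.frame} to $T$ and to $T^t$, and take the union of the two families of tops. Each of the resulting trees carries both frames. Now fix $\delta$ as in Proposition \ref{p.one}, and refine each tree by Lemma \ref{l.refine}(b), applied to $\mathbf b$. The tops still have total measure $\lesssim\mu(R)$.

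For $x\in R$ and $j\ge k(R)$, exactly one of the trees has $\chi_j(x)=1$. So on $R$, the function $T_{\ge k}e_i$ is the sum over all trees of $\sum_j\chi_jT_je_i$. A flat tree with top $S$ contributes $\lesssim(1+\Tl)\mu(S)$ to its $L^1$ norm, by Proposition \ref{p.one}. A tree consisting of one cell $S$ contributes $\lesssim\mu(S)$, by \eqref{gap}. Sum over the trees, and argue in the same way for $T^t$. \qed

\section{The $T1$ theorem}\label{s.t1}

We prove Proposition \ref{p.t1}. Write
\[
U_k=H_{\ge k}1,\qquad U_k^t=H^t_{\ge k}1,\qquad\mathbf H=\max_k\|H_{\ge k}\|_{L^2\to L^2}.
\]

\subsection{Smooth weights}
A \emph{weight of generation $k$} is a positive $w\in L^1(\mu)$ such that $\log w$ is $4/\ell_k$-Lipschitz. Let $\av\cdot_w$ denote the average with respect to $w\,d\mu$. Put
\[
\mathbf N_2=\sup\av{|U_k|^2+|U^t_k|^2}_w^{1/2},
\]
where the supremum is over all $k$ and all weights of generation $k$.

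By (D3) and \eqref{gap}, we have $\av{|U_k|}_P\lesssim1+\mathbf N$ for \emph{every} $P\in\cD_k$. As $w$ is comparable to a constant on each such cell, $\av{|U_k|}_w\lesssim1+\mathbf N$. On a cube $Q$ of side $\ell_k$ we have $U_k=H_{\ge k}\one_{3Q}$ almost everywhere. So \eqref{indep} gives $\av{|U_k|^4}_w^{1/4}\lesssim1+\mathbf H$. The same holds for $U_k^t$. By H\"older's inequality,
\[
\mathbf N_2\lesssim(1+\mathbf N)^{1/3}(1+\mathbf H)^{2/3}.
\]
It therefore suffices to prove that $\mathbf H\lesssim1+\mathbf N_2$.

For $i\in\mathbf Z^d$, put
\[
\varphi_{k,i}(x)=\frac{e^{-|x/\ell_k-i|}}{\sum_{i'\in\mathbf Z^d}e^{-|x/\ell_k-i'|}}.
\]
These functions sum to $1$, and their logarithms are $2/\ell_k$-Lipschitz. Fix $k_0$ and $w=\varphi_{k_0,i}$. By Cauchy--Schwarz in $i$, it is enough to show that
\begin{equation}\label{goal}
|\av{g\,H_{\ge k_0}f}_w|\lesssim1+\mathbf N_2
\end{equation}
for bounded $f$ and $g$ with $\av{|f|^2}_w=\av{|g|^2}_w=1$.

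\subsection{A filtration}
Let $X$ be a random point with law proportional to $w\,d\mu$. Given $X$, draw independent labels $\iota_l\in\mathbf Z^d$, $l>k_0$, with $\mathbf P(\iota_l=i\mid X)=\varphi_{l,i}(X)$. Let $\cF_k$ be generated by the labels up to time $k$, and let $\E_k$ be the corresponding conditional expectation. Then
\[
\E_kh(X)=\av h_{w_k},\qquad w_k=w\prod_{k_0<l\le k}\varphi_{l,\iota_l},
\]
and $w_k$ is a random weight of generation $k$. Put $z_l=\ell_l\iota_l$. Given $X$ and $\cF_{l-1}$, the variable $|X-z_l|/\ell_l$ has tails $\lesssim e^{-t/2}$. In particular $z_l\to X$ almost surely, so $X$ is determined by the labels.

Write $h_k=\E_kh(X)$, $\Delta_kh=h_{k+1}-h_k$ and $\widetilde h_k=h-h_k$. Thus $\widetilde h_k(X)=\sum_{l\ge k}\Delta_lh$ in $L^2$.

\begin{lemma}\label{l.smooth}
Let $\psi$ and $a\ge0$ be $\cF_k$-measurable random functions on $\R^d$ such that
\[
|\psi(x)-\psi(x')|\le a(x)\Big(\frac{|x-x'|}{\ell_k}\Big)^\eta e^{5|x-x'|/\ell_k}.
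\]
Then $\E_k|\Delta_l\psi|^2\lesssim(\ell_l/\ell_k)^{2\eta}\av{a^2}_{w_k}$ for $l>k$. If also $|\psi|\le a$, this holds for $l=k$ as well.
\end{lemma}

\begin{proof}
For $l>k$, the variable $\psi(z_l)$ is $\cF_l$-measurable. Hence $\E_k|\Delta_l\psi|^2\le\E_k|\psi(X)-\psi(z_l)|^2$. Now integrate in $\iota_l$ first, using the tail bound and $\ell_k/\ell_l\ge A_0>5000$. The case $l=k$ is immediate.
\end{proof}

\subsection{Decomposition of the form}
Put $\Phi_k(f,g)=\av{g\,H_{\ge k}f}_{w_k}$. Then
\[
\Phi_k(1,g)=\av{gU_k}_{w_k},\qquad\Phi_k(f,1)=\av{f(U_k^t+c_k)}_{w_k},
\]
where
\[
c_k(y)=\sum_{j\ge k}\int H_j(x,y)\Big(\frac{w_k(x)}{w_k(y)}-1\Big)\,d\mu(x).
\]
The $j$th term is $O(\ell_j/\ell_k)$. Its values at $y$ and $y'$ differ by $\lesssim(\ell_j/\ell_k)(|y-y'|/\ell_j)^\eta$. Since $\eta<1$, the function $c_k$ satisfies both hypotheses of Lemma \ref{l.smooth} with $a\lesssim1$.

It follows that $\Phi_{k_0}(f,g)$ differs from $\Phi_{k_0}(\widetilde f_{k_0},\widetilde g_{k_0})$ by $O(1+\mathbf N_2)$. For $\cF_k$-measurable arguments,
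\[
\Phi_k(f,g)=\av{gH_kf}_{w_k}+\E_k\Phi_{k+1}(f,g).
\]
Inserting $\widetilde f_k=\widetilde f_{k+1}+\Delta_kf$ and $\widetilde g_k=\widetilde g_{k+1}+\Delta_kg$, and iterating, we obtain
\begin{multline}\label{rec}
\Phi_{k_0}(\widetilde f_{k_0},\widetilde g_{k_0})=\E\sum_{k=k_0}^J\Big\{\av{\widetilde g_kH_k\widetilde f_k}_{w_k}+\Delta_kf\,\Phi_{k+1}(1,\widetilde g_{k+1})\\
+\Delta_kg\,\Phi_{k+1}(\widetilde f_{k+1},1)+\Delta_kf\,\Delta_kg\,\Phi_{k+1}(1,1)\Big\}.
\end{multline}
We shall repeatedly use $\sum_k\E|\Delta_kf|^2\le1$ and the same bound for $g$. Since $|\Phi_{k+1}(1,1)|\le\mathbf N_2$, the last term contributes at most $\mathbf N_2$.

\subsection{The first term}
Given $h$, put
\[
a(y)=\ell_k^{-n}\int e^{-5|x-y|/\ell_k}|h(x)|\,d\mu(x).
\]
Schur's test gives $\av{a^2}_{w_k}\lesssim\av{|h|^2}_{w_k}$. Both $H_kh$ and $H_k^t(w_kh)/w_k$ satisfy the hypotheses of Lemma \ref{l.smooth} with a constant multiple of this $a$.

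Condition on $\cF_k$, and let $D_lf(y)=\E[\Delta_lf\mid X=y,\cF_k]$. Then $\widetilde f_k=\sum_{l\ge k}D_lf$, and $\av{|D_lf|^2}_{w_k}\le\E_k|\Delta_lf|^2$. The quantity $\av{D_{l'}g\,H_kD_lf}_{w_k}$ equals both
\[
\E_k\big[\Delta_{l'}g\,\Delta_{l'}(H_kD_lf)\big]\qquad\text{and}\qquad\E_k\big[\Delta_lf\,\Delta_l\big(H_k^t(w_kD_{l'}g)/w_k\big)\big].
\]
Use the expression with the larger index. Lemma \ref{l.smooth} gives
\[
|\av{D_{l'}g\,H_kD_lf}_{w_k}|\lesssim2^{-\eta(\max(l,l')-k)}(\E_k|\Delta_lf|^2)^{1/2}(\E_k|\Delta_{l'}g|^2)^{1/2}.
\]
By Cauchy--Schwarz, the expectation of the sum over $k$ and $l,l'\ge k$ is $\lesssim1$.

\subsection{The paraproduct terms}
The second term of \eqref{rec} contributes
\[
\sum_{k=k_0}^J\sum_{l>k}\E[\Delta_kf\,\Delta_lg\,\Delta_lU_{k+1}].
\]
The terms with $l=k+1$ sum to at most $\mathbf N_2$, because $\E_{k+1}|\Delta_{k+1}U_{k+1}|^2\le\mathbf N_2^2$.

For $l\ge k+2$, write $U_{k+1}=U_{k_0}-V_k$, where $V_k=\sum_{k_0\le j\le k}H_j1$. We have $|V_k(x)-V_k(x')|\lesssim(|x-x'|/\ell_k)^\eta$, so Lemma \ref{l.smooth} gives
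\begin{equation}\label{V}
\E_{k+1}|\Delta_lV_k|^2\lesssim2^{-2\eta(l-k)},\qquad l\ge k+2.
\end{equation}
Thus the terms with $V_k$ sum to $O(1)$.

In the terms with $U_{k_0}$, the sum over $k$ telescopes. With $f_l^*=\max_{k_0\le i\le l}|f_i|$, they are bounded by
\[
2\Big(\E\sum_{l>k_0}(f^*_{l-1})^2|\Delta_lU_{k_0}|^2\Big)^{1/2}.
\]
Since $U_{k_0}=U_k+V_{k-1}$, estimate \eqref{V} yields the Carleson condition
\[
\E_k\sum_{l>k}|\Delta_lU_{k_0}|^2\lesssim(1+\mathbf N_2)^2,\qquad k\ge k_0.
\]
Write $(f^*_{l-1})^2$ as the sum of its increments, change the order of summation, and apply Doob's inequality. This gives the bound $O(1+\mathbf N_2)$.

The third term of \eqref{rec} is handled in the same way, with $U^t_{k+1}$ in place of $U_{k+1}$. Its additional part is
\[
\sum_k\sum_{l>k}\E[\Delta_kg\,\Delta_lf\,\Delta_lc_{k+1}],
\]
which is $O(1)$ by Lemma \ref{l.smooth}. This proves \eqref{goal} and Proposition \ref{p.t1}. \qed

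\section{Dual exponents}\label{s.dual}

We prove Theorem \ref{t.dual}. By \eqref{indep}, $T$ is a priori bounded on every $L^s$, $1<s<\infty$. This justifies the pairings below.

\begin{lemma}\label{l.cotlar}
If $Q$ is thin, then $\av{T_\#b_Q+T^t_\#b'_Q}_Q\lesssim1+\Tl$.
\end{lemma}

\begin{proof}
By symmetry, consider only $b=b_Q$. Fix $x\in\Sigma$ in the interior of $Q$, and fix $\varepsilon>0$. Let $Q(r)$ be the cube of side $r$ centred at $x$. Let $r$ be the smallest of the numbers $8^i\varepsilon$, $i\ge0$, for which $\mu(Q(8r))\le2\cdot8^n\mu(Q(r))$. It exists by \eqref{growth}. The densities of the skipped cubes decrease geometrically with their size, so
\[
\Big|T_\varepsilon b(x)-\int_{\R^d\setminus Q(r)}K(x,y)b(y)\,d\mu(y)\Big|\lesssim M_\mu b(x).
\]
If $r\ge\dist(x,\partial Q)/4$, the integral is $\lesssim L_Q(x)Mb(x)$, by \eqref{log}.

Otherwise, by averaging over $r'\in[r,2r]$, choose $P=Q(r')$ with $\mu(\partial P)=0$ and
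\[
\int_P(L_P\,Mb)^p\,d\mu\lesssim\int_{Q(2r)}(Mb)^p\,d\mu.
\]
Then $2P\subset Q$ and $\mu(2P)\lesssim\mu(P)$. On all of $P$, the function $T(\one_{\R^d\setminus2P}b)$ differs from the integral above by $O(Mb(x))$. Multiply it on the left by $(b'_P)^t$, whose average is $I$, and average over $P$. Up to $O(M_\mu b(x))$, we find that $T_\varepsilon b(x)$ equals
\[
\av{(b_P')^t\,Tb}_P-\av{(T^tb'_P)^t\,b}_P-\av{(b_P')^t\,T(\one_{2P\setminus P}b)}_P.
\]
Apply H\"older's inequality to each term. In the last one, use $|T(\one_{2P\setminus P}b)|\lesssim L_P\,Mb$ on $P$, and $q\ge p'$. In both cases we obtain
\begin{multline*}
T_\#b\lesssim L_Q\,M_\mu b+\big(M_\mu(\one_Q|Tb|^{q'})\big)^{1/q'}\\
+\Tl\big(M_\mu|b|^p\big)^{1/p}+\big(M_\mu((Mb)^p)\big)^{1/p}
\end{multline*}
almost everywhere on $Q$. Integrate over $Q$. Use H\"older's inequality and thinness for the first term, and the weak type bound for $M_\mu$ for the others.
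\end{proof}

Regard $K$ as a kernel with $m=N^2$ components. Place the $j$th column of $b_Q$ in the $i$th row of an otherwise zero matrix. This function has as its average the $(i,j)$ matrix unit, and its truncated integrals are the $(i,j)$ entries of $T_\varepsilon b_Q$. For the transposed kernels, place the $i$th column of $b'_Q$ in the $j$th column. By Lemma \ref{l.cotlar}, Theorem \ref{t.main} applies with exponent $\min(p,q)$. Hence $\|T_\varepsilon\|\lesssim1+\Tl$.

Let $T_0$ be a weak limit of the $T_\varepsilon$ along a sequence $\varepsilon\to0$. Then $\one_A(T-T_0)\one_{A'}=0$ for disjoint compact sets $A$ and $A'$, and hence for disjoint Borel sets. So $T-T_0$ is multiplication by a bounded matrix function $a$. By the testing hypothesis and \eqref{indep} for $T_0$,
\[
|\av{ab_Q}_Q|\lesssim1+\Tl.
\]
As cubes $Q$ centred at $x$ shrink, $\av{|a-a(x)|^{p'}}_Q\to0$ for almost every $x$. Thus $\av{ab_Q}_Q\to a(x)$, and $\|a\|_\infty\lesssim1+\Tl$. This proves Theorem \ref{t.dual}. \qed

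\section{Monogenic functions and rectifiability}\label{s.geom}

Now $n=d-1$, $m=d$, $\mu=\cH^n|_E$ and $K(x,y)=(x-y)/|x-y|^d$, so that $T^t=-T$. Constant factors in \eqref{growth} and in the kernel bounds are harmless. We use two theorems of Nazarov, Tolsa and Volberg.
\begin{itemize}
\item If $E$ is Ahlfors regular and the $T_\varepsilon$ are uniformly bounded on $L^2(\mu)$, then $E$ is uniformly rectifiable \cite{NToV1}.
\item If $\cH^n(E)<\infty$, the same boundedness implies that $E$ is rectifiable. A compact set of finite measure is removable for Lipschitz harmonic functions exactly when it is purely unrectifiable \cite{NToV2}.
\end{itemize}

\subsection{From one monogenic function to $d$ test functions}
Comparing $T_\varepsilon b$ with a mollification of $Tb$ at scale $\varepsilon$ gives the standard inequality
\begin{equation}\label{moll}
T_\#b\lesssim\|Tb\|_{L^\infty(\R^d)}+Mb.
\end{equation}

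Let $f$ be bounded and monogenic off a compact subset of $E$ of finite measure. The usual covering argument, as in \cite{MP}, shows that $\mathbf Df=b\mu$, where $b$ is $\R^N$-valued, vanishes off that subset, and satisfies $|b|\lesssim\|f\|_\infty$. By Liouville's theorem, $f$ is a constant plus a fixed multiple of the Cauchy integral
\[
\mathcal Cb(x)=\sum_j\int K^j(x,y)\Gamma_jb(y)\,d\mu(y).
\]
For a unit vector $s\in\R^N$, the vectors $\Gamma_1s,\dots,\Gamma_ds$ are orthonormal. Define
\[
b^{(i)}=\big((\Gamma_jb,\Gamma_is)\big)_{j=1}^d,\qquad i\le d.
\]
Then $Tb^{(i)}=(\mathcal Cb,\Gamma_is)$. The linear map $b\mapsto b^{(i)}$ sends $s$ to $e_i$.

\begin{proof}[Proof of Corollary \ref{c.ur}]
Taking $s$ in the direction of $\int b\,d\mu$ shows that (2) implies (1), with a different constant. A thin cube $Q$ contains a ball centred on $E$ whose radius $r\le\operatorname{diam}E$ satisfies $r^n\approx\mu(Q)$. By \eqref{moll}, bounded multiples of the functions in (1) satisfy the hypotheses of Theorem \ref{t.main}. Now apply \cite{NToV1}.
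\end{proof}

\subsection{Proof of Theorem \ref{t.rem}}
If $E$ is not purely unrectifiable, there is a Lipschitz function $u$ on $\R^d$ that is harmonic off $E$ but not on $\R^d$. Then $\mathbf D(us)$ is bounded, monogenic off $E$, and not constant.

Conversely, let $f$ be bounded, monogenic off $E$, and not constant. Then $\mathbf Df=b\mu\ne0$. The upper density of $\mu$ is finite almost everywhere. So there is a compact set $E_0\subset E$ of positive measure on which $b\ne0$ and $\mu(B(x,r))\lesssim r^n$ for all $r>0$. Constants may now depend on $f$ and $E_0$. As in \eqref{moll}, $\mathcal C_\#b\lesssim1$ on $E_0$.

\emph{Smoothing the measure.} On each Whitney cube $W$ of $\R^d\setminus E_0$, replace $\mu$ by the multiple of Lebesgue measure with the same mass, and replace $b$ by its $\mu$-average. Call the results $\widetilde\mu$ and $\widetilde b$. Then $\widetilde b$ is bounded, and $\widetilde\mu(B(x,r))\lesssim r^n$ for all $x$ and $r$. We claim that, with respect to $\widetilde\mu$,
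\[
\mathcal C_\#\widetilde b(x)\lesssim g(x):=1+\sum_W\frac{\mu(W)\,\ell W}{(\ell W+\dist(x,W))^{n+1}}.
\]
Let $x'\in E_0$ be nearest to $x$. The scales below $|x-x'|$ contribute $O(1)$, because $\widetilde\mu$ has density $\lesssim|x-x'|^{n-d}$ near $x$. For $\varepsilon\ge|x-x'|$, we may move from $x$ to $x'$ at a cost $O(1)$, and then compare $\widetilde b\widetilde\mu$ with $b\mu$. The cubes meeting the sphere $|y-x'|=\varepsilon$ contribute $O(1)$. Those outside it contribute $\lesssim g(x)$, by cancellation. This proves the claim. The growth of $\widetilde\mu$ shows that $g\in L^1(\widetilde\mu)$.

\emph{Choosing a tree.} Use the lattice of $\widetilde\mu$, with $p=2$, and put $\Tl=0$ in the definition of $F$. Choose $x_0\in E_0$ at which the averages over doubling cells of $g$, $\one_{E_0}$ and $|\widetilde b-b(x_0)|^2$ tend to $g(x_0)$, $1$ and $0$, respectively. Put
\[
s=\frac{b(x_0)}{|b(x_0)|},\qquad b_i=b'_i=\frac{\widetilde b^{(i)}}{|b(x_0)|}.
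\]
Then $b_i(x_0)=e_i$ and $F(b_i)\lesssim g$. Fix a large $\Lambda$, put $\kappa=1/2$, and take $\delta$ from Proposition \ref{p.one}.

Starting from a small doubling cell $S\ni x_0$, stop at the maximal doubling cells $P$ where \eqref{frame} fails or $\sum_{P\subset P'\subset S}\cE_{\mathbf b}(P')>\delta$. By Chebyshev's inequality and the equality in \eqref{energy}, these cells have total measure at most $\widetilde\mu(S)/2$ if $\Lambda$ is large and $S$ is small. We may also arrange that $\widetilde\mu(S\setminus E_0)\le\widetilde\mu(S)/4$. The cells above the stopping cells form a tree to which Proposition \ref{p.one} applies. So its operator $H$ is bounded, uniformly in $J$.

\emph{Conclusion.} Define $\rho_j$ with $P=S$. Let $G$ be the set of $x\in S\cap E_0$ that lie in no exit and satisfy $\sum_j\rho_j(x)\le L$. By Lemma \ref{l.layer}, $\mu(G)>0$ for large $L$. For $x,y\in G$ and $j\ge k(S)$, the kernels $H_j(x,y)$ and $K_j(x,y)$ agree unless $\rho_j(x)=\rho_j(y)=1$. By Schur's test, $T_{\ge k(S)}$ is bounded on $L^2(\mu|_G)$, uniformly in $J$. The larger scales are harmless because $\mu$ is finite. Hence the $T_\varepsilon$ are uniformly bounded on $L^2(\mu|_G)$, and $G$ is rectifiable by \cite{NToV2}. Thus $E$ is not purely unrectifiable. \qed

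\end{document}
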